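\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Inclined or periodic viscous traveling waves]{A short construction of inclined or periodic viscous traveling waves}
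\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koganemaru and Tice constructed small forced traveling waves for the free boundary incompressible Navier-Stokes equations over an inclined plane, with possibly periodic cross section. We give a short, self-contained proof of their results. The algebra property of the anisotropic Sobolev space containing the free surface follows from one pointwise inequality and two explicit integrals, with no Littlewood-Paley decomposition. The linearized problem is solved one frequency at a time, using three test functions and a dimension count, with no overdetermined Stokes problem and no symbol asymptotics. We also justify uniqueness in a neighborhood of equilibrium that does not depend on the wave speed.
\end{abstract}

\maketitle

\section{Introduction}

A layer of viscous fluid on a slightly inclined plane responds to a small force, translating at a constant nonzero speed, with a traveling wave. This was proved by Koganemaru and Tice \cite{KT}, who built on the treatment of a horizontal layer by Leoni and Tice \cite{LT}. Their proof applies the implicit function theorem, and it has two substantial ingredients: the invertibility of the linearized problem, and the fact that a certain anisotropic Sobolev space is an algebra. Our aim is to show that both have short elementary proofs, and to derive from them the three main theorems of \cite{KT}. No result from the traveling wave literature is used in the proofs.

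\subsection{Description of the fluid}

Let $n\ge2$ and $d=n-1$. The cross section of the fluid is
\begin{equation}\label{sigma}
\Sigma=\Sigma^1\times\dots\times\Sigma^d,\quad \Sigma^i\in\{\R,\ \R/L_i\Z\},\quad\text{where either $\Sigma^1=\R$ or every $\Sigma^i$ is a circle.}
\end{equation}
For $\zeta:\Sigma\to(0,\infty)$, let $\Omega_\zeta=\{(x',x_n)\in\Sigma\times\R: 0<x_n<\zeta(x')\}$ and let $\Sigma_\zeta$ be the graph of $\zeta$. The bottom is $\Sigma_0=\Sigma\times\{0\}$. We fix a depth $b>0$ and a surface tension coefficient $\sigma\ge0$. Units are chosen so that density and viscosity equal one and gravity is $\kappa e_1-e_n$; thus $\kappa\in\R$ measures the incline. Set
\[
\D w=\nabla w+(\nabla w)^T,\quad S(P,w)=PI-\D w,\quad \Nn=(-\nabla'\eta,1),\quad
\Hc(\eta)=\dv'\frac{\nabla'\eta}{\sqrt{1+|\nabla'\eta|^2}}.
\]
The velocity $w$, pressure $P$, and surface elevation $\eta$ obey
\begin{equation}\label{NS}
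\begin{cases}
\p_tw+w\cdot\nabla w+\dv S(P,w)=\kappa e_1-e_n+\tilde\ff,\quad \dv w=0&\text{in }\Omega_{b+\eta},\\
\p_t\eta=w\cdot\Nn,\quad S(P,w)\Nn=[(P_{ext}-\sigma\Hc(\eta))I+\tilde\Tc]\Nn&\text{on }\Sigma_{b+\eta},\\
w=0&\text{on }\Sigma_0,
\end{cases}
\end{equation}
where $P_{ext}$ is a constant, $\tilde\ff$ is an applied force, and $\tilde\Tc$ is an applied stress.

\subsection{Traveling waves around shear flows}

We look for solutions that depend on $(x,t)$ only through $x-\gamma te_1$, with $\gamma\neq0$. In the moving frame, the force and stress are $\ff(x)+\ff_0(x')$ and $\Tc(x)+\Tc_0(x')$. As in \cite{KT}, write
\[
w=v+W,\qquad W=\kappa\big(bx_n-\tfrac12x_n^2+x_n\eta\big)e_1,\qquad P=q+P_{ext}+b+\eta-x_n .
\]
When $\eta=0$, the field $W$ is the steady shear flow down the plane. With the abbreviations
\begin{align*}
\mathcal R(y)&=(\nabla'\eta,0)-\kappa y(\gamma\p_1\eta+\Delta'\eta)e_1-\kappa(y\nabla'\p_1\eta,\p_1\eta),\\
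\mathcal M&=\kappa(b+\eta)\big(e_1\otimes(\nabla'\eta,0)+(\nabla'\eta,0)\otimes e_1\big),
\end{align*}
the system \eqref{NS} becomes
\begin{equation}\label{unflat}
\begin{cases}
\dv S(q,v)-\gamma\p_1v+(v+W)\cdot\nabla(v+W)+\mathcal R(x_n)=\ff+\ff_0&\text{in }\Omega_{b+\eta},\\
\dv v+\kappa x_n\p_1\eta=0&\text{in }\Omega_{b+\eta},\\
v\cdot\Nn+\big(\gamma-\frac\kappa2(b+\eta)^2\big)\p_1\eta=0&\text{on }\Sigma_{b+\eta},\\
S(q,v)\Nn=[-\sigma\Hc(\eta)I+\Tc+\Tc_0+\mathcal M]\Nn&\text{on }\Sigma_{b+\eta},\\
v=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}
This is the system of \cite{KT}; we have only simplified the coefficient in the third equation.

\subsection{Previous work}

Leoni and Tice \cite{LT} treated $\kappa=0$ and $\Sigma=\R^d$, and introduced the function spaces used below. Their linear theory first solves a Stokes problem with stress boundary conditions. It then characterizes the range of an overdetermined Stokes problem through its adjoint, and recovers $\eta$ from a pseudodifferential equation whose symbol is expanded at low and high frequency. This theory is adapted to \eqref{sigma} in \cite{KT}.

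Stevenson and Tice \cite{STmulti} showed that the symbol can instead be estimated from the energy structure, together with a solution operator for prescribed divergence and normal trace; see also \cite{KTnavier}. The route through the overdetermined problem is kept there, and in the recent work of Choi and Tice \cite{CT}. Energy estimates in which $\eta$ stays among the unknowns appear in the work of Stevenson and Tice on compressible and on stationary waves \cite{STcomp,STstat}. For large periodic waves, which we do not consider, see \cite{BN,AW}.

The algebra property was proved in \cite{KT} by an anisotropic Littlewood-Paley argument, credited there to Pausader. It uses two dyadic parameters, further partitions into cubes and rectangles, and separate arguments for $d\ge4$ and $d\in\{2,3\}$. Mukherjee and Tice \cite{MT} extended the result to a larger scale of spaces, in which the case $d=2$ needed here is an endpoint.

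\subsection{Reformulation in a fixed domain}

Let $\Omega=\Omega_b$, and identify $\Sigma_b$ with $\Sigma$. Put $J=1+\eta/b$ and $Y=Jx_n$. The flattening map $\Ff_\eta(x)=(x',Y)$ sends $\Omega$ onto $\Omega_{b+\eta}$ and turns the derivatives $\p_i$ into
\[
\p_i^\A=\p_i-\frac{x_n\p_i\eta}{b+\eta}\,\p_n\quad(i<n),\qquad \p_n^\A=\frac{b}{b+\eta}\,\p_n .
\]
A subscript $\A$ on an operator means that each $\p_i$ is replaced by $\p_i^\A$. Let $u=v\circ\Ff_\eta$, $p=q\circ\Ff_\eta$, and $U=W\circ\Ff_\eta$. We collect the data and the unknowns as
\[
a=(\gamma,\kappa,\Tc,\Tc_0,\ff,\ff_0),\qquad z=(u,p,\eta),
\]
and define $\Xi(a,z)=(f,g,h,k)$ by
\begin{equation}\label{Xi}
\begin{aligned}
f&=\dv_\A S_\A(p,u)-\gamma\p_1^\A u+(u+U)\cdot\nabla_\A(u+U)+\mathcal R(Y)-\ff\circ\Ff_\eta-\ff_0&&\text{in }\Omega,\\
g&=J\big(\dv_\A u+\kappa Y\p_1\eta\big)&&\text{in }\Omega,\\
h&=u\cdot\Nn+\big(\gamma-\tfrac\kappa2(b+\eta)^2\big)\p_1\eta&&\text{on }\Sigma_b,\\
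k&=\big[S_\A(p,u)+\sigma\Hc(\eta)I-\Tc\circ\Ff_\eta-\Tc_0-\mathcal M\big]\Nn&&\text{on }\Sigma_b.
\end{aligned}
\end{equation}
The flattened form of \eqref{unflat} is then
\begin{equation}\label{flat}
\Xi(a,z)=0,\qquad u=0\text{ on }\Sigma_0 .
\end{equation}

\subsection{Statement of main results}

On the dual group $\hat\Sigma\subseteq\R^d$, consider the weight
\[
\mu(\xi)=\frac{|\xi_1|}{|\xi|}+|\xi|\quad(\xi\neq0),\qquad\mu(0)=1 .
\]
For real $s\ge0$ and $\mathbb F\in\{\R,\C\}$, the space $X^s(\Sigma;\mathbb F)$ consists of the $\mathbb F$-valued tempered distributions $f$ with $\hat f\in L^1_{\mathrm{loc}}$ and $\norm{f}_{X^s}=\norm{\mu\jx^{s-1}\hat f}_{L^2}<\infty$.

\begin{thm}[Proved in Section \ref{sec:algebra}]\label{thm:algebra}
If $\Sigma$ is as in \eqref{sigma} and $s>d/2$, then $X^s(\Sigma;\mathbb F)$ is an algebra, and $\norm{fg}_{X^s}\lesssim\norm{f}_{X^s}\norm{g}_{X^s}$.
\end{thm}

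For $s\in\N$, the unknowns and the data lie in the spaces
\begin{align*}
\X^s&={}_0H^{s+2}(\Omega;\R^n)\times H^{s+1}(\Omega;\R)\times X^{s+5/2}(\Sigma;\R),\\
\E^s&=\R\times\R\times H^{s+2}(\Sigma\times\R;\R^{n\times n}_{\mathrm{sym}})\times H^{s+1/2}(\Sigma;\R^{n\times n}_{\mathrm{sym}})\times H^{s+1}(\Sigma\times\R;\R^n)\times H^s(\Sigma;\R^n).
\end{align*}
The left subscript indicates zero trace on $\Sigma_0$. When $\Sigma$ is compact, we also require $\int_\Sigma\eta=0$ in $\X^s$. We write $a_\gamma=(\gamma,0,0,0,0,0)\in\E^s$.

\begin{thm}[Proved in Section \ref{sec:flat}]\label{thm:flat}
Let $\Sigma$ be as in \eqref{sigma}, and assume that $\sigma>0$, or that $\sigma=0$ and $n=2$. Let $s>n/2$ be an integer, and let $\ell\ge0$ be the largest integer with $\ell<s-n/2$. There are open sets $\mathcal U^s\subset\E^s\cap\{\gamma\neq0\}$ and $\mathcal O^s\subset\X^s$ with the following properties.
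\begin{enumerate}
\item We have $0\in\mathcal O^s$. Every $(u,p,\eta)\in\mathcal O^s$ belongs to $C_0^{\ell+2}(\Omega)\times C_0^{\ell+1}(\Omega)\times C_0^{\ell+3}(\Sigma)$ and satisfies $|\eta|\le b/2$, and $\Ff_\eta$ is a bi-Lipschitz $C^{\ell+3}$ diffeomorphism.
\item We have $a_\gamma\in\mathcal U^s$ for every $\gamma\neq0$.
\item For each $a\in\mathcal U^s$, exactly one $z\in\mathcal O^s$ solves \eqref{flat}, and it does so classically.
\item The map $\mathcal U^s\ni a\mapsto z\in\mathcal O^s$ is $C^1$ and locally Lipschitz.
\end{enumerate}
\end{thm}

\begin{thm}[Proved in Section \ref{sec:unflat}]\label{thm:unflat}
In the setting of Theorem \ref{thm:flat}, let $a\in\mathcal U^s$. Then \eqref{unflat} has a classical solution
\[
v\in{}_0H^{s+2}(\Omega_{b+\eta})\cap C_b^{\ell+2},\qquad q\in H^{s+1}(\Omega_{b+\eta})\cap C_b^{\ell+1},\qquad\eta\in X^{s+5/2}(\Sigma)\cap C_0^{\ell+3}
\]
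such that $z=(v\circ\Ff_\eta,q\circ\Ff_\eta,\eta)\in\mathcal O^s$. Moreover, there are $C,R>0$ such that, if $a_*\in\mathcal U^s$ and $\norm{a-a_*}_{\E^s}<R$, then the corresponding triple $z_*$ satisfies $\norm{z-z_*}_{\X^s}\le C\norm{a-a_*}_{\E^s}$.
\end{thm}

These are Theorems 1.1--1.3 of \cite{KT}. Since $\mathcal U^s$ is open, each speed $\gamma\ne0$ comes with an interval of admissible inclines around $\kappa=0$. Two points of comparison deserve comment.

First, the classical regularity is stated in \cite{KT} with $\lfloor s-n/2\rfloor$ in place of $\ell$. The two agree for odd $n$. For even $n$, the value $\lfloor s-n/2\rfloor$ is the endpoint at which Sobolev embedding fails, so no open subset of $\X^s$ can satisfy the first item of Theorem \ref{thm:flat} with it. The exponent $\ell$ is the correct one, as in \cite{STmulti}.

Second, the set $\mathcal O^s$ in \cite{KT} is a union over $\gamma$ of neighborhoods supplied by the implicit function theorem. That theorem gives uniqueness in each neighborhood, but not in their union. Section \ref{sec:uniform} provides the missing step, and our $\mathcal O^s$ is a ball. A reader content with uniqueness in a $\gamma$-dependent neighborhood can skip that section.

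\subsection{Discussion of techniques}

The formulation, the spaces, the use of the implicit function theorem, and the flux identity \eqref{flux} come from \cite{LT,KT}. What we change is the proof of the two ingredients.

For Theorem \ref{thm:algebra}, the only difficult interaction is that of two small, comparable frequencies $\xi$ and $\theta$ which nearly cancel. Away from this case $\mu$ is subadditive up to a constant, as observed in \cite{KT}. In the difficult case we use the bound
\[
2\mu(\xi)\mu(\theta)\ge|\xi_1|+|\theta_1| .
\]
Its right side involves only the first coordinates. The other coordinates can therefore be integrated out at once, and what remains is the Cauchy-Schwarz inequality on the line.

For the linear problem, we never separate $\eta$ from $(u,p)$. At a fixed horizontal frequency, the problem is a system of $2n+1$ first order ordinary differential equations with $2n+1$ boundary conditions. An a priori estimate is thus all that is needed. We obtain it by making quantitative the energy argument that gives injectivity in \cite{LT,KT}. The use of test functions with prescribed divergence and normal trace follows \cite{STmulti,STcomp}; at a fixed frequency they can be written down explicitly. Finally, $\kappa$ is treated as one of the small data, so the linear problem is needed only for $\kappa=0$.

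\subsection{Notational conventions and outline}

Primes denote horizontal components and derivatives. The horizontal Fourier transform is unitary and turns $\nabla'$ into $i\xi$; moving the factor $2\pi$ only changes our norms to equivalent ones. We write $\jx=(1+|\xi|^2)^{1/2}$. The space $C^k_b$ consists of functions with bounded continuous derivatives up to order $k$. In its subspace $C_0^k$, these derivatives tend to zero as the nonperiodic horizontal variables tend to infinity. We set
\[
[\phi]_{\dot H^{-1}}=\norm{|\xi|^{-1}\hat\phi}_{L^2(\hat\Sigma\setminus\{0\})},
\]
except that $[\phi]_{\dot H^{-1}}=\infty$ if $\Sigma$ is compact and $\hat\phi(0)\ne0$. Constants in $\lesssim$ may depend on $\Sigma,b,\sigma,s,\gamma$, but never on $\xi$.

We take for granted the implicit function theorem and the standard embedding, trace, and interpolation theorems for Sobolev spaces. We also use the product rule
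\begin{equation}\label{product}
\norm{\phi\psi}_{H^j}\lesssim\norm{\phi}_{H^t}\norm{\psi}_{H^j}\quad\text{on }M\in\{\Sigma,\Omega\},\qquad 0\le j\le t,\quad t>\tfrac12\dim M .
\end{equation}
Section \ref{sec:space} treats $X^s$, Section \ref{sec:linear} the linearized problem, and Section \ref{sec:nonlinear} the nonlinear one.

\section{The anisotropic space $X^s$}\label{sec:space}

\subsection{General properties}

Let $m$ be the number of factors of $\Sigma$ equal to $\R$, and let $B_r=\{\xi\in\hat\Sigma:|\xi|<r\}$. Fix $r>0$ so small that all discrete coordinates vanish on $B_{2r}$. Then $B_{2r}$ is a ball in $\R^m$, with coordinates that we label $\xi_1,\dots,\xi_m$. By \eqref{sigma}, this is consistent with the meaning of $\xi_1$ in $\mu$. We split $f=f_0+f_1$, where $\hat f_0=\mathbf 1_{B_r}\hat f$.

\begin{lem}\label{lem:X}
Let $s\ge0$. Then $X^s$ is a Hilbert space and $H^s\hookrightarrow X^s$, with equality if $m\le1$. Moreover, the following hold.
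\begin{enumerate}
\item $\norm{\hat f_0}_{L^1}+\norm{f_1}_{H^s}\lesssim\norm f_{X^s}$. In particular, $f\mapsto f_0$ is bounded from $X^s$ to every $C_0^k$.
\item If $s\ge1$, then $\norm{\nabla' f}_{H^{s-1}}+[\p_1f]_{\dot H^{-1}}\lesssim\norm f_{X^s}$.
\item If $s>d/2$ and $0\le j\le s$, then $\norm{fg}_{H^j}\lesssim\norm f_{X^s}\norm g_{H^j}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\mu\lesssim\jx$ everywhere and $\mu\asymp\jx$ outside $B_r$. If $m\le1$, then $\mu\asymp1$ on $B_r$. If $m\ge2$, then
\[
\mu(\xi)\ge(|\xi_1|/|\xi|)^{1/3}|\xi|^{2/3}\ge|\xi_1\xi_2|^{1/3}.
\]
In all cases $1/\mu\in L^2(B_r)$, and the first item follows from the Cauchy-Schwarz inequality. For the same reason, every $\phi$ with $\mu\jx^{s-1}\phi\in L^2$ lies in $L^1+L^2$, and so is the Fourier transform of an element of $X^s(\Sigma;\C)$. This gives completeness. The second item follows from the definition of $\mu$. The third follows from the first and \eqref{product}.
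\end{proof}

\subsection{The algebra property}\label{sec:algebra}

\begin{lem}\label{lem:pointwise}
If $\xi$, $\theta$, and $\zeta=\xi+\theta$ are nonzero and $|\xi_1|+|\theta_1|>0$, then
\[
\mu(\zeta)\le2\mu(\xi)+2\mu(\theta)+2\,\frac{|\zeta_1|}{|\zeta|}\,\frac{\mu(\xi)\mu(\theta)}{|\xi_1|+|\theta_1|}.
\]
\end{lem}

\begin{proof}
By symmetry, assume that $|\theta|\le|\xi|$. If $|\zeta|\ge|\xi|/2$, then $|\zeta_1|/|\zeta|\le2|\xi_1|/|\xi|+2|\theta_1|/|\theta|$, and the first two terms suffice. Otherwise $|\theta|\ge|\xi|/2$, so
\[
\mu(\xi)\mu(\theta)\ge\frac{|\xi_1|}{|\xi|}|\theta|+\frac{|\theta_1|}{|\theta|}|\xi|\ge\frac{|\xi_1|+|\theta_1|}{2}.
\]
The last term then dominates $|\zeta_1|/|\zeta|$, while $|\zeta|\le\mu(\xi)+\mu(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
If $m\le1$, then $X^s=H^s$, so assume that $m\ge2$. In the decomposition $fg=f_0g_0+f_0g_1+f_1g$, Lemma \ref{lem:X} controls the last two terms in $H^s$. Let $F=|\hat f_0|$ and $G=|\hat g_0|$. Since $F*G$ vanishes outside $B_{2r}\subset\R^m$, it remains to bound $\mu\,(F*G)$ in $L^2(B_{2r})$. By Lemma \ref{lem:pointwise},
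\[
\mu\,(F*G)\le2(\mu F)*G+2F*(\mu G)+2E,\qquad
E(\zeta)=\frac{|\zeta_1|}{|\zeta|}\int_{\R^m}\frac{(\mu F)(\xi)\,(\mu G)(\zeta-\xi)}{|\xi_1|+|\zeta_1-\xi_1|}\,d\xi .
\]
Young's inequality and the first item of Lemma \ref{lem:X} bound the first two terms in $L^2$ by a multiple of $\norm f_{X^s}\norm g_{X^s}$. For $E$, we use the two integrals
\begin{equation}\label{integrals}
\int_\R\frac{d\xi_1}{(|\xi_1|+|\zeta_1-\xi_1|)^2}=\frac2{|\zeta_1|},\qquad\int_\R\frac{|\zeta_1|\,d\zeta_2}{\zeta_1^2+\zeta_2^2}=\pi\qquad(\zeta_1\neq0).
\end{equation}
Let $\varphi(\xi_1)=\int(\mu F)^2\,d\xi_2\cdots d\xi_m$, and define $\psi$ from $G$ in the same way. Apply the Cauchy-Schwarz inequality in $(\xi_2,\dots,\xi_m)$ and then in $\xi_1$. By the first integral in \eqref{integrals},
\[
E(\zeta)^2\le\frac{\zeta_1^2}{|\zeta|^2}\bigg(\int_\R\frac{\varphi(\xi_1)^{1/2}\psi(\zeta_1-\xi_1)^{1/2}}{|\xi_1|+|\zeta_1-\xi_1|}\,d\xi_1\bigg)^2
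\le\frac{2|\zeta_1|}{\zeta_1^2+\zeta_2^2}\,(\varphi*\psi)(\zeta_1).
\]
Now integrate in $\zeta_2$, using the second integral in \eqref{integrals}, and then in $\zeta_1$. Any remaining variables range over a bounded set. Hence
\[
\norm E_{L^2(B_{2r})}^2\lesssim\norm\varphi_{L^1}\norm\psi_{L^1}=\norm{\mu F}_{L^2}^2\norm{\mu G}_{L^2}^2\lesssim\norm f_{X^s}^2\norm g_{X^s}^2 .\qedhere
\]
\end{proof}

\section{Linear analysis}\label{sec:linear}

In this section $s\in\N$ and $\gamma\neq0$, and either $\sigma>0$ or $n=2$. Let $\Y^s$ be the Hilbert space of real tuples $(f,g,h,k)$ for which
\[
\norm{(f,g,h,k)}_{\Y^s}^2=\norm f_{H^s(\Omega)}^2+\norm g_{H^{s+1}(\Omega)}^2+\norm h_{H^{s+3/2}(\Sigma)}^2+\norm k_{H^{s+1/2}(\Sigma)}^2+\Big[h-\int_0^bg\,dx_n\Big]_{\dot H^{-1}}^2
\]
is finite. We study the operator
\[
L_\gamma(u,p,\eta)=\big(\dv S(p,u)-\gamma\p_1u+(\nabla'\eta,0),\ \dv u,\ u_n|_{\Sigma_b}+\gamma\p_1\eta,\ S(p,u)e_n|_{\Sigma_b}+\sigma\Delta'\eta\,e_n\big).
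\]

\subsection{Preliminary results}

Fix a frequency $\xi\in\R^d$ and write $y=x_n$. In this subsection and the next, functions depend only on $y\in(0,b)$, and $\nabla$, $\dv$, $\D$ are formed with $(i\xi,\p_y)$. We write $(\cdot,\cdot)$ for the inner product of $L^2(0,b)$, conjugate linear in the second slot, and $\int$ for $\int_0^b dy$. Set
\[
\norm v_j^2=\sum_{l=0}^j\jx^{2(j-l)}\norm{\p_y^lv}_{L^2(0,b)}^2,\qquad V=\{v\in H^1((0,b);\C^n):v(0)=0\}.
\]
By Plancherel's theorem, $\norm\phi_{H^j(\Omega)}^2\asymp\int_{\hat\Sigma}\norm{\hat\phi(\xi,\cdot)}_j^2\,d\xi$.

For $v\in V$, Poincar\'e's inequality gives $\norm v_1\asymp\norm{\p_yv}_0+|\xi|\norm v_0$. The fundamental theorem of calculus gives
\begin{equation}\label{trace}
\jx^{1/2}|v(b)|\le\norm v_1,\qquad v_n(b)-\int\dv v=-i\xi\cdot\int v' .
\end{equation}
The first item below is Korn's inequality for a slab (see \cite{Beale}), whose proof we include.

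\begin{lem}\label{lem:tools}
The following hold, where $\xi\neq0$ in the last two items.
\begin{enumerate}
\item $\norm v_1\lesssim\norm{\D v}_0$ for all $v\in V$.
\item For each $g\in L^2(0,b)$, there is $Rg\in V$ with $\dv Rg=g$ and $\norm{Rg}_1\lesssim\norm g_0$.
\item There is $\omega\in V$ with $\dv\omega=0$, $\omega_n(b)=1$, and $\norm\omega_1\lesssim\beta$, where $\beta=\jx^{3/2}/|\xi|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\norm{\D v}_0$. The blocks of $\D v$ are $2\p_yv_n$, $\p_yv'+i\xi v_n$, and $i(\xi\otimes v'+v'\otimes\xi)$. The last has squared norm $2|\xi|^2|v'|^2+2|\xi\cdot v'|^2$. Hence
\[
\norm{\p_yv_n}_0+|\xi|\norm{v'}_0\lesssim K,\qquad\norm{\p_yv'}_0^2+|\xi|^2\norm{v_n}_0^2\le K^2+2|(\p_yv',i\xi v_n)| .
\]
Integrate the last term by parts, and use $|\phi(b)|^2\le2\norm\phi_0\norm{\p_y\phi}_0$ for $\phi=v'$ and $\phi=v_n$:
\[
|(\p_yv',i\xi v_n)|\le|\xi|\norm{v'}_0\norm{\p_yv_n}_0+2\big(|\xi|\norm{v'}_0\norm{\p_yv_n}_0\big)^{1/2}\big(|\xi|\norm{v_n}_0\norm{\p_yv'}_0\big)^{1/2}\lesssim K^2+K\norm v_1 .
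\]
Thus $\norm v_1^2\lesssim K^2+K\norm v_1$, which proves the first item.

For the second, solve $\p_y\phi+|\xi|\phi=g$ with $\phi(0)=0$, and let $Rg=(-i\xi/|\xi|,1)\phi$. Then $\dv Rg=g$, and $\norm g_0^2=\norm{\p_y\phi}_0^2+|\xi|^2\norm\phi_0^2+|\xi||\phi(b)|^2$.

For the third, let $\chi=(y/b)^2e^{-|\xi|(b-y)}$ and $\omega=(i\xi|\xi|^{-2}\p_y\chi,\chi)$. The bound follows from $\norm{\p_y^l\chi}_0\lesssim\jx^{l-1/2}$ for $l=0,1,2$.
\end{proof}

\subsection{The problem at a fixed frequency}

After the Fourier transform, $L_\gamma(u,p,\eta)=(f,g,h,k)$ reads
\begin{equation}\label{fiber}
\begin{cases}
\dv S(p,u)-i\gamma\xi_1u+(i\xi\eta,0)=f,\quad\dv u=g&\text{for }0<y<b,\\
u_n+i\gamma\xi_1\eta=h,\quad S(p,u)e_n-\sigma|\xi|^2\eta e_n=k&\text{for }y=b,\\
u=0&\text{for }y=0.
\end{cases}
\end{equation}

\begin{prop}\label{prop:fiber}
Let $\xi\neq0$, $f\in H^s(0,b)$, $g\in H^{s+1}(0,b)$, $h\in\C$, and $k\in\C^n$. Then \eqref{fiber} has a unique solution $(u,p,\eta)\in H^{s+2}(0,b)\times H^{s+1}(0,b)\times\C$, and
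\[
\norm u_{s+2}+\norm p_{s+1}+\mu(\xi)\jx^{s+3/2}|\eta|\lesssim D_s,
\]
where
\[
D_s=\norm f_s+\norm g_{s+1}+\jx^{s+3/2}|h|+\jx^{s+1/2}|k|+|\xi|^{-1}\Big|h-\int g\Big| .
\]
\end{prop}

\begin{proof}
We first prove the estimate for an arbitrary solution. Let $D=\jx^{-s-1}D_s$, so that
\[
\jx^{-1}\norm f_0+\norm g_0+\jx^{1/2}|h|+\jx^{-1/2}|k|\le D .
\]
Pair the first equation of \eqref{fiber} with $v\in V$, integrate by parts, and use \eqref{trace}. This gives
\begin{equation}\label{weak}
\mathsf B(u,v)-(p+\eta,\dv v)+(1+\sigma|\xi|^2)\,\eta\,\overline{v_n(b)}=\mathsf F(v),
\end{equation}
where $\mathsf B(u,v)=\frac12(\D u,\D v)-i\gamma\xi_1(u,v)$ and $\mathsf F(v)=(f,v)-k\cdot\overline{v(b)}$. By \eqref{trace} and Lemma \ref{lem:tools},
\[
|\mathsf B(u,v)|\lesssim\norm u_1\norm v_1,\qquad\Re\mathsf B(u,u)\gtrsim\norm u_1^2,\qquad|\mathsf F(v)|\lesssim D\norm v_1 .
\]
We also have
\begin{equation}\label{normal}
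\beta\,|v_n(b)-h|\lesssim\norm v_1+D\qquad\text{whenever $v\in V$ and $\dv v=g$.}
\end{equation}
Indeed, for $|\xi|\ge1$ we have $\beta\asymp\jx^{1/2}$, and we use the inequality in \eqref{trace}. For $|\xi|<1$ we have $\beta\asymp|\xi|^{-1}$ and $D\asymp D_s$, and we use the identity in \eqref{trace}.

\emph{Step 1: the velocity.} Let $w=Rg+\big(h-(Rg)_n(b)\big)\omega$. Then $\dv w=g$ and $w_n(b)=h$, and $\norm w_1\lesssim D$ by \eqref{normal}. Take $v=u-w$ in \eqref{weak}. Since $\dv v=0$ and $v_n(b)=-i\gamma\xi_1\eta$, the second term vanishes and the third is purely imaginary. Therefore
\[
\norm u_1^2\lesssim\Re\big[\mathsf B(u,w)+\mathsf F(u-w)\big]\lesssim D(\norm u_1+D),\qquad\text{so}\qquad\norm u_1\lesssim D .
\]

\emph{Step 2: the free surface.} Taking $v=\omega$ in \eqref{weak} gives $(1+\sigma|\xi|^2)|\eta|\lesssim\beta D$. Taking $v=u$ in \eqref{normal} gives $\beta|\gamma\xi_1\eta|\lesssim D$. Together, these say that
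\[
\bigg(\frac{|\xi|(1+\sigma|\xi|^2)}{\jx^{3/2}}+\frac{|\xi_1|}{|\xi|}\jx^{3/2}\bigg)|\eta|\lesssim D .
\]
If $\sigma>0$, the first summand is comparable to $|\xi|\jx^{1/2}$. If $n=2$, the second equals $\jx^{3/2}$. In either case,
\begin{equation}\label{eta}
\mu(\xi)\jx^{1/2}|\eta|\lesssim D .
\end{equation}
This is the asserted bound for $\eta$.

\emph{Step 3: the pressure.} Take $v=Rp$ in \eqref{weak}. By \eqref{trace} and \eqref{eta}, the terms containing $\eta$ satisfy
\[
|\eta|\,\Big|v_n(b)-\int\dv v+\sigma|\xi|^2v_n(b)\Big|\lesssim|\xi|\jx^{1/2}|\eta|\norm v_1\lesssim D\norm v_1 .
\]
Hence $\norm p_0^2\lesssim D\norm v_1\lesssim D\norm p_0$, and so $\norm p_0\lesssim D$.

\emph{Step 4: vertical derivatives.} The differential equations in \eqref{fiber} are equivalent to
\begin{equation}\label{ode}
\begin{aligned}
\p_yu_n&=g-i\xi\cdot u',\\
\p_y^2u'&=(|\xi|^2-i\gamma\xi_1)u'+i\xi(p+\eta-g)-f',\\
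\p_yp&=f_n+2\p_yg-i\xi\cdot\p_yu'-(|\xi|^2-i\gamma\xi_1)u_n .
\end{aligned}
\end{equation}
Let $N_j=\norm u_{j+1}+\norm p_j$. For $1\le j\le s+1$, apply $\p_y^j$ to the first equation and $\p_y^{j-1}$ to the other two. We obtain
\[
N_j\lesssim\jx N_{j-1}+\norm f_{j-1}+\norm g_j+|\xi||\eta|\lesssim\jx N_{j-1}+\jx^jD .
\]
Since $N_0\lesssim D$, induction gives $N_{s+1}\lesssim\jx^{s+1}D=D_s$. This completes the estimate.

\emph{Step 5: existence and uniqueness.} Together with $\p_y\eta=0$, the equations \eqref{ode} form a linear first order system for $(u',\p_yu',u_n,p,\eta)\in\C^{2n+1}$. Its solutions have the asserted regularity and form an affine space of dimension $2n+1$. The boundary conditions in \eqref{fiber} are $2n+1$ linear equations on this space. By the estimate, the homogeneous problem has only the zero solution. This square linear system is therefore uniquely solvable.
\end{proof}

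\subsection{The linear isomorphism}

\begin{thm}\label{thm:linear}
The map $L_\gamma:\X^s\to\Y^s$ is an isomorphism.
\end{thm}

\begin{proof}
If $L_\gamma(u,p,\eta)=(f,g,h,k)$, then $h-\int_0^bg=\gamma\p_1\eta-\dv'\int_0^bu'$. Boundedness follows from this identity, Lemma \ref{lem:X}, and the trace theorem.

Given data in $\Y^s$, Proposition \ref{prop:fiber} determines $(\hat u,\hat p,\hat\eta)$ for almost every $\xi\neq0$. The result is measurable in $\xi$, by the variation of constants formula and Cramer's rule. By uniqueness, it is conjugated when $\xi$ is replaced by $-\xi$.

The point $\xi=0$ has positive measure only if $\Sigma$ is compact. In that case, the definitions of $\X^s$ and $\Y^s$ impose $\eta=0$ and $h=\int g$ at $\xi=0$, and \eqref{fiber} reduces to
\[
u_n=\int_0^yg,\qquad
\begin{cases}-\p_y^2u'=f',\\ u'(0)=0,\ \ -\p_yu'(b)=k',\end{cases}\qquad
\begin{cases}\p_yp=f_n+2\p_yg,\\ p(b)=k_n+2g(b).\end{cases}
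\]
Direct integration gives a unique solution, with $\norm u_{s+2}+\norm p_{s+1}\lesssim\norm f_s+\norm g_{s+1}+|k|$.

Squaring the estimates and integrating over $\hat\Sigma$, we obtain a unique preimage in $\X^s$, with norm bounded by a multiple of $\norm{(f,g,h,k)}_{\Y^s}$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

\subsection{Preliminaries}\label{sec:prelim}

In this subsection $s$ is any integer with $s>n/2-1$. This allows one derivative less than Theorem \ref{thm:flat}, which will be useful for uniqueness. Call a map \emph{regular} if it is $C^1$, and if it and its derivative are bounded on bounded subsets of its domain. Sums and bounded multilinear expressions of regular maps are regular.

Let $\mathfrak M$ be the Banach algebra of functions on $\Omega$ that act boundedly by multiplication on $H^j(\Omega)$ for all $j=0,\dots,s+1$, with the maximum of the operator norms. It contains $C_b^{s+1}(\Omega)$ and, by \eqref{product}, $H^{s+1}(\Omega)$. By Lemma \ref{lem:X}, the maps $\eta\mapsto\eta$ and $\eta\mapsto\nabla'\eta$ are bounded from $X^{s+5/2}$ to $\mathfrak M$.

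Choose $\delta_s>0$ so small that, for $\norm\eta_{X^{s+5/2}}<\delta_s$, we have $\norm\eta_{\mathfrak M}\le b/2$, and $|\nabla'\eta|^2$ has norm at most $1/2$ as a multiplier of $H^{s+3/2}(\Sigma)$. In particular $|\eta|\le b/2$. On this ball, the geometric and binomial series show that
\[
\eta\mapsto(b+\eta)^{-1}\in\mathfrak M\qquad\text{and}\qquad\eta\mapsto\Hc(\eta)\in H^{s+1/2}(\Sigma)
\]
are regular. Consequently,
\begin{equation}\label{dA}
\eta\mapsto\p_i^\A\in\mathcal L\big(H^{j+1}(\Omega);H^j(\Omega)\big)\quad\text{is regular for }0\le j\le s+1 .
\end{equation}
Since $\p_i(\phi\circ\Ff_\eta^{-1})=(\p_i^\A\phi)\circ\Ff_\eta^{-1}$ and $1/2\le J\le3/2$, iterating \eqref{dA} shows that
\begin{equation}\label{transfer}
\phi\in H^j(\Omega)\implies\phi\circ\Ff_\eta^{-1}\in H^j(\Omega_{b+\eta})\qquad\text{for }0\le j\le s+2 .
\end{equation}

The next lemma is a form of the $\omega$-lemma (compare \cite{IKT,LT}), and its proof is the usual one.

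\begin{lem}\label{lem:comp}
For $0\le j\le s+1$, the map $(\phi,\eta)\mapsto C_\eta\phi=\phi\circ\Ff_\eta$ is regular from $H^{j+1}(\Sigma\times\R)\times\{\norm\eta_{X^{s+5/2}}<\delta_s\}$ to $H^j(\Omega)$.
\end{lem}

\begin{proof}
We claim that the operators $C_\eta:H^j(\Sigma\times\R)\to H^j(\Omega)$ are uniformly bounded, and that $C_\eta\phi$ is jointly continuous in $(\phi,\eta)$ for these norms. For $j=0$, the bound follows from $J\ge1/2$. Continuity in $\eta$ is clear for $\phi\in C_c^\infty$, and the uniform bound and density then give joint continuity. The claim follows for larger $j$ by induction, because $\nabla C_\eta\phi=(\nabla\Ff_\eta)^TC_\eta\nabla\phi$ and the entries of $\nabla\Ff_\eta$ are regular functions of $\eta$ with values in $\mathfrak M$.

For $\phi\in C_c^\infty$, and hence by density for $\phi\in H^{j+1}$, we have
\[
C_{\eta+\zeta}\phi-C_\eta\phi=\frac{x_n\zeta}b\int_0^1C_{\eta+\tau\zeta}\,\p_n\phi\,d\tau\qquad\text{in }H^j(\Omega).
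\]
So the partial derivative in $\eta$ is $\zeta\mapsto b^{-1}x_n\zeta\,C_\eta\p_n\phi$, which is continuous in $(\phi,\eta)$ by the claim. The partial derivative in $\phi$ is $C_\eta\in\mathcal L(H^{j+1};H^j)$, which the same formula shows to be Lipschitz in $\eta$. The claim also bounds both derivatives on bounded sets.
\end{proof}

Let $O^s_\delta$ denote the open ball of radius $\delta$ about the origin in $\X^s$.

\begin{prop}\label{prop:Xi}
The map $\Xi:\E^s\times O^s_{\delta_s}\to\Y^s$ is regular. Moreover, $\Xi(a_\gamma,0)=0$ and $D_z\Xi(a_\gamma,0)=L_\gamma$.
\end{prop}

\begin{proof}
The functions $J$, $Y$, $u$, and $U=\kappa(bY-\frac12Y^2+Y\eta)e_1$ are regular with values in $\mathfrak M$. The field $U$ need not be square integrable, but
\[
(u+U)\cdot\nabla_\A U=\kappa\big[Y(u'+U')\cdot\nabla'\eta+(b+\eta-Y)u_n\big]e_1,
\]
and each term here has a factor $\nabla'\eta$ or $u_n$ in $H^{s+1}(\Omega)$. Similarly, each term of $\mathcal R(Y)$ is an element of $\mathfrak M$ times a first or second derivative of $\eta$, which lies in $H^s(\Omega)$. By \eqref{dA} and Lemma \ref{lem:comp}, it follows that $f$ is regular with values in $H^s(\Omega)$, and that $g$, $S_\A(p,u)$, and $\Tc\circ\Ff_\eta$ are regular with values in $H^{s+1}(\Omega)$. The trace theorem, \eqref{product}, and Lemma \ref{lem:X} then show that $h$ and $k$ are regular with values in $H^{s+3/2}(\Sigma)$ and $H^{s+1/2}(\Sigma)$.

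It remains to consider $h-\int_0^bg$. Integrate the identity
\[
J\dv_\A u=\dv'(Ju')+\p_n\big(u_n-b^{-1}x_n\nabla'\eta\cdot u'\big)
\]
over $0<x_n<b$, and note that $\int_0^bJY\,dx_n=\frac12(b+\eta)^2$. We find that
\begin{equation}\label{flux}
h-\int_0^bg\,dx_n=\p_1\Big(\gamma\eta-\kappa\big(b^2\eta+b\eta^2+\tfrac13\eta^3\big)\Big)-\dv'Q,\qquad Q=J\int_0^bu'\,dx_n .
\end{equation}
Here $Q$ is regular with values in $L^2(\Sigma)$. By Theorem \ref{thm:algebra}, the polynomial in $\eta$ is regular with values in $X^{s+5/2}$. By the second item of Lemma \ref{lem:X}, the right side is therefore regular with values in $\dot H^{-1}$. The last two assertions are read off from \eqref{Xi}.
\end{proof}

\subsection{A neighborhood independent of the speed}\label{sec:uniform}

From now on we assume the hypotheses of Theorem \ref{thm:flat}. Section \ref{sec:prelim} and Theorem \ref{thm:linear} then apply at both levels $s$ and $s-1$. We start from the balance of power and dissipation (see, for instance, \cite{STstat}), written with error terms.

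\begin{lem}\label{lem:energy}
If $\delta\in(0,\delta_s]$ is small enough, independently of $\gamma$, then $\norm u_{H^1}^2\lesssim\norm{\Xi(a_\gamma,z)}_{\Y^s}$ for all $z=(u,p,\eta)\in O^s_\delta$.
\end{lem}

\begin{proof}
Let $\Xi(a_\gamma,z)=(f,g,h,k)$, $v=u\circ\Ff_\eta^{-1}$, and $q=p\circ\Ff_\eta^{-1}$. Then
\[
f\circ\Ff_\eta^{-1}=\dv S(q,v)+(v-\gamma e_1)\cdot\nabla v+(\nabla'\eta,0),\qquad h=(u-\gamma e_1)\cdot\Nn .
\]
Multiply the first identity by $v$, integrate by parts over $\Omega_{b+\eta}$, and return to $\Omega$. The result is
\begin{equation}\label{energy}
\frac12\int_\Omega J|\D_\A u|^2=\int_\Omega\Big(Jf\cdot u+\big(p+\tfrac12|u|^2\big)g\Big)-\int_\Sigma\Big(k\cdot u+\tfrac12|u|^2h-\sigma\Hc(\eta)\,u\cdot\Nn+\nabla'\eta\cdot Q\Big).
\end{equation}
In the curvature term we may replace $u\cdot\Nn=h-\gamma\p_1\eta$ by $h$, since
\[
\int_\Sigma\Hc(\eta)\p_1\eta=-\int_\Sigma\p_1\big(\sqrt{1+|\nabla'\eta|^2}-1\big)=0 .
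\]
For the last term, let $\phi=h-\int_0^bg$. By \eqref{flux}, $-i\xi\cdot\hat Q=\hat\phi-i\gamma\xi_1\hat\eta$. Hence
\[
\Big|\int_\Sigma\nabla'\eta\cdot Q\Big|=\Big|\int_{\hat\Sigma}\Re\Big(\hat\eta\,\overline{(\hat\phi-i\gamma\xi_1\hat\eta)}\Big)\Big|=\Big|\int_{\hat\Sigma}\Re\big(\hat\eta\,\overline{\hat\phi}\,\big)\Big|\le\norm{\nabla'\eta}_{L^2}[\phi]_{\dot H^{-1}} .
\]
As $\norm z_{\X^s}<\delta_s$, the right side of \eqref{energy} is thus at most a multiple of $\norm{(f,g,h,k)}_{\Y^s}$. Finally, the first item of Lemma \ref{lem:tools}, integrated over $\hat\Sigma$, gives
\[
\norm u_{H^1}\lesssim\norm{\D u}_{L^2}\lesssim\norm{\D_\A u}_{L^2}+\delta\norm u_{H^1},
\]
with constants independent of $\gamma$. For small $\delta$, the last term can be absorbed.
\end{proof}

\begin{prop}\label{prop:rigid}
There is $\delta\in(0,\min\{\delta_s,\delta_{s-1}\}]$ with the following property for every $\gamma\neq0$. If $a^j\to a_\gamma$ in $\E^s$, and $z^j\in O_\delta^s$ satisfy $\Xi(a^j,z^j)=0$, then $z^j\to0$ in $\X^{s-1}$.
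\end{prop}

\begin{proof}
At speed one we have $\Xi(a_1,z)=L_1z+o(\norm z_{\X^{s-1}})$ in $\Y^{s-1}$, and $L_1$ is invertible. We may therefore fix $\delta$ so small that Lemma \ref{lem:energy} holds and
\begin{equation}\label{speedone}
\norm z_{\X^{s-1}}\lesssim\norm{\Xi(a_1,z)}_{\Y^{s-1}}\qquad\text{for all }z\in O_\delta^s .
\end{equation}
This choice does not involve $\gamma$.

Write $z^j=(u^j,p^j,\eta^j)$. A regular map is Lipschitz on bounded convex sets, so $\Xi(a_\gamma,z^j)\to0$ in $\Y^s$. By Lemma \ref{lem:energy}, $u^j\to0$ in $H^1$. Interpolation with the bound in $H^{s+2}$ gives $u^j\to0$ in $H^{s+1}$. The Lipschitz property at level $s-1$ now yields $\Xi(a_\gamma,(0,p^j,\eta^j))\to0$ in $\Y^{s-1}$. But
\[
\Xi(a_\gamma,(0,p,\eta))=\big(\nabla_\A p+(\nabla'\eta,0),\ 0,\ \gamma\p_1\eta,\ (p+\sigma\Hc(\eta))\Nn\big).
\]
The second component vanishes, and $\gamma$ appears only as a nonzero factor in the third. Hence $\Xi(a_1,(0,p^j,\eta^j))\to0$ in $\Y^{s-1}$ as well. By \eqref{speedone}, $(0,p^j,\eta^j)\to0$ in $\X^{s-1}$.
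\end{proof}

\subsection{Solvability of the flattened system}\label{sec:flat}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\mathcal O^s=O^s_\delta$, with $\delta$ from Proposition \ref{prop:rigid}. Since $\ell<s-n/2$, Sobolev embedding and Lemma \ref{lem:X} give $\X^s\subset C_0^{\ell+2}\times C_0^{\ell+1}\times C_0^{\ell+3}$. In particular, solutions in $\X^s$ are classical. The bound $|\eta|\le b/2$ and the formula $\Ff_\eta^{-1}(x)=(x',bx_n/(b+\eta(x')))$ give the rest of the first item.

Fix $\gamma\neq0$. By Theorem \ref{thm:linear} and Proposition \ref{prop:Xi}, the implicit function theorem applies to $\Xi$ at $(a_\gamma,0)$, at both levels $s$ and $s-1$. At level $s$, it provides an open neighborhood $\mathcal U_\gamma\subset\E^s$ of $a_\gamma$, on which the speed is nonzero, and a $C^1$ solution map $\mathcal U_\gamma\to\mathcal O^s$.

After shrinking $\mathcal U_\gamma$, this solution is the only one in $\mathcal O^s$. Otherwise there would be a sequence $a^j\to a_\gamma$ such that each $a^j$ has two distinct solutions in $\mathcal O^s$. By Proposition \ref{prop:rigid}, both solutions tend to zero in $\X^{s-1}$. For large $j$, this contradicts the local uniqueness in the implicit function theorem at level $s-1$.

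Set $\mathcal U^s=\bigcup_{\gamma\neq0}\mathcal U_\gamma$. By uniqueness, the solution maps agree on overlaps. They therefore define one $C^1$ map on $\mathcal U^s$, and a $C^1$ map is locally Lipschitz.
\end{proof}

\subsection{Solvability of the unflattened system}\label{sec:unflat}

\begin{proof}[Proof of Theorem \ref{thm:unflat}]
Let $(u,p,\eta)$ be the solution from Theorem \ref{thm:flat}, and set $v=u\circ\Ff_\eta^{-1}$ and $q=p\circ\Ff_\eta^{-1}$. The Sobolev regularity of $v$ and $q$ follows from \eqref{transfer}. Their classical regularity follows from the chain rule, since the derivatives of $\Ff_\eta^{-1}$ of orders $1,\dots,\ell+3$ are bounded and continuous. The chain rule also turns \eqref{flat} into \eqref{unflat}. The final estimate is the fourth item of Theorem \ref{thm:flat}.
\end{proof}

\end{document}
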